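# Exact conditions for gravitational attraction in the Newtonian limit of nonlocal gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Newtonian force of a point mass is attractive in nonlocal gravity with independent spin-2 and spin-0 form factors. For $f_s(\Box)=\exp[(-\Box/\mu_s^2)^{N_s}]$ it is known that each sector has a positive effective mass. The sectors enter the force with opposite signs, however, so this settles the question only if the form factors coincide. We first extend the positivity theorem, with sharp bounds, to every form factor that is monotonic in Euclidean momentum. We then prove that, for $N_c\leqslant N_2\leqslant 9$ with $N_c\approx0.84$ and for any monotonic $f_0$, the force is attractive at all distances if and only if the central effective densities satisfy $\rho_0(0)\leqslant4\rho_2(0)$. The criterion fails for every $N_2<N_c$ and every $N_2\geqslant10$. In the latter case there are models with an attractive core and a repulsive shell, and we obtain the exact large-$N_2$ behavior of the threshold for their appearance.

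## 1. Introduction

General relativity is very well tested at low energies, but it predicts singularities and is not perturbatively renormalizable. Higher derivatives improve its ultraviolet behavior at the cost of ghosts [2, 3], and the ghost poles can be avoided with nonlocal form factors [4–8]. In the weak-field regime, all these models are described by the action

$$
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left\{R+\frac12C_{\mu\nu\alpha\beta}F_2(\Box)C^{\mu\nu\alpha\beta}-\frac16RF_0(\Box)R\right\},\qquad F_s(\Box)=\frac{f_s(\Box)-1}{\Box}. \tag{1.1}
$$

A much studied family of form factors is

$$
f_s(\Box)=\exp\left[(-\Box/\mu_s^2)^{N_s}\right],\qquad N_s>0,\qquad s=0,2. \tag{1.2}
$$

The models with $f_0=f_2$ are called GF$_N$ theories [9]. Their Newtonian potential oscillates for $N>1$ [10, 11], which raises the question of whether gravity can become repulsive.

The closest earlier work is that of Sangy, Burzillà, Giacchini and de Paula Netto [1]. They proved that, for the family (1.2), the effective mass function of each spin sector is positive for all $N_s>0$, so that the force is attractive in GF$_N$ theories. They also remarked (footnote 9 of [1]) that the total force can be repulsive if $f_0\neq f_2$, without determining when. An answer is known in fourth-derivative gravity, where the potential is a sum of Yukawa terms and is monotonic if the scalar mass is less than twice the spin-2 mass [12]. We are not aware of a corresponding result for oscillating potentials.

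Here we study the total force. For the family (1.2) with $N_c\leqslant N_2\leqslant9$ and arbitrary $N_0$, our main result states that it is attractive at all distances if and only if

$$
\mu_0^3\,\Gamma\!\left(1+\frac{3}{2N_0}\right)\leqslant4\mu_2^3\,\Gamma\!\left(1+\frac{3}{2N_2}\right). \tag{1.3}
$$

An equivalent criterion holds for any monotonic spin-0 form factor. Among integers, $N_2=1,\dots,9$ are exactly the values with this property.

In Sec. 2 we write the Newtonian limit as an average over sharp momentum cutoffs and bound the mass function. Section 3 gives a general criterion for the total force, which is applied to (1.2) in Sec. 4. Large $N_2$ is treated in Sec. 5, and Sec. 6 collects the conclusions. The longer estimates are in the appendices. The only numerical inputs are values of standard functions at explicit points and a few of their zeros.

## 2. Newtonian limit

For a point mass $M$ and the metric $ds^2=-(1+2\varphi)dt^2+(1-2\psi)d\vec x^{\,2}$, the linearized field equations give [1, 13]

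$$
\varphi=\frac43\chi_2-\frac13\chi_0,\qquad \chi_s(r)=-\frac{2GM}{\pi r}\int_0^\infty dk\,\frac{\sin kr}{k\,f_s(-k^2)}. \tag{2.1}
$$

The effective source $\rho_s$ and the mass function $M_s$ are defined by $\triangle\chi_s=4\pi G\rho_s$ and $\chi_s'=GM_s/r^2$. Hence

$$
\varphi'(r)=\frac{G\mathcal M(r)}{r^2},\qquad \mathcal M=\frac{4M_2-M_0}{3}. \tag{2.2}
$$

We call the force *attractive* if $\mathcal M(r)>0$ for all $r>0$.

### 2.1. Superposition of sharp cutoffs

We call a form factor *monotonic* if $k\mapsto f_s(-k^2)$ is continuous and nondecreasing on $[0,\infty)$, equals 1 at $k=0$, and tends to infinity. Besides (1.2), this class contains polynomial form factors with real non-tachyonic masses. It also contains those of Kuz'min–Tomboulis type [5, 6], $\log f_s=\alpha\int_0^{P(k^2)}(1-e^{-z^n})\,dz/z$, with $\alpha>0$ and $P$ an increasing polynomial that vanishes at zero.

A monotonic form factor defines a random cutoff $K>0$, whose distribution has no atoms, by

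$$
\mathbb P(K>k)=\frac1{f_s(-k^2)}.
$$

We denote the corresponding average by $\langle\,\cdot\,\rangle_s$. Integration by parts in (2.1) gives $\chi_s=-(2GM/\pi r)\langle\operatorname{Si}(Kr)\rangle_s$, where $\operatorname{Si}$ is the sine integral. Since $|\partial_r\operatorname{Si}(Kr)|\leqslant1/r$, we may differentiate under the average and find

$$
M_s(r)=\frac{2M}{\pi}W_s(r),\qquad W_s(r)=\langle w(Kr)\rangle_s,\qquad w(u)=\operatorname{Si}(u)-\sin u. \tag{2.3}
$$

For the family (1.2), this is the representation used in Appendix D of [1].

Two momentum scales will be needed, defined by

$$
\kappa_s^3=\langle K^3\rangle_s,\qquad \lambda_s^2=\frac{\langle K^5\rangle_s}{\langle K^3\rangle_s}. \tag{2.4}
$$

The first one fixes the central density, $\rho_s(0)=M\kappa_s^3/(6\pi^2)$.

The critical points of $w$ are the positive roots $u_n$ of $\tan u=u$. We write

$$
u_1=4.49341,\quad w_{\max}=w(u_1)=2.63169,\qquad u_2=7.72525,\quad w_{\min}=w(u_2)=0.54762,
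$$

$$
c=\tfrac14w_{\max}=0.65792,\qquad \bar w(u)=w(\min\{u,u_1\}).
$$

Note that $0.1102<c-w_{\min}<0.1104$. The following properties are proved in Appendix A.

**Lemma.**

(a) $w$ is positive for $u>0$, increases on $[0,u_1]$, and reaches its global maximum only at $u_1$. Moreover, $w\geqslant w_{\min}$ on $[2,\infty)$, $w>c$ on $[2,7]$, and $w>c+1$ on $[3,6]$.

(b) $w(u)\leqslant u^3/9$, and $w(u)=u^3/9-u^5/150+O(u^7)$.

(c) The function $t\mapsto\bar w(t^{1/3})$ is differentiable and concave, and it is strictly concave on $[0,u_1^3]$.

(d) Let $\omega(\sigma)=\sigma^{-3/2}w(\sqrt\sigma)$. For $0<\sigma_0\leqslant u_1^2$, the tangent to $\omega$ at $\sigma_0$ lies below $\omega$ on all of $(0,\infty)$.

### 2.2. Mass function

**Theorem 1.** For any monotonic form factor and any $r>0$,

$$
0<M_s(r)<\frac{2w_{\max}}{\pi}M\approx1.675\,M.
$$

If $\kappa_s$ is finite, then

$$
W_s(r)<\bar w(\kappa_sr). \tag{2.5}
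$$

If $\lambda_s$ is also finite, then

$$
W_s(r)\geqslant(\kappa_s/\lambda_s)^3\,w(\lambda_sr)\qquad\text{for } r\leqslant u_1/\lambda_s. \tag{2.6}
$$

*Proof.* The first statement follows from (2.3) and part (a) of the Lemma.

By (a) and (c), $w(t^{1/3})$ lies below the tangent to $\bar w(t^{1/3})$ at $t=(\kappa_sr)^3$ and touches it at one point only. Setting $t=(Kr)^3$ and averaging gives (2.5). The inequality is strict because the distribution of $K$ has no atoms.

Let $T$ be the tangent in (d). Since $T$ is affine,

$$
W_s(r)=r^3\langle K^3\omega(K^2r^2)\rangle_s\geqslant r^3\langle K^3T(K^2r^2)\rangle_s=\kappa_s^3r^3\,T(\lambda_s^2r^2).
$$

The choice $\sigma_0=\lambda_s^2r^2$ gives (2.6). ∎

Choosing instead $\sigma_0=u_1^2$, where $\omega'=-3\omega/(2\sigma_0)$, we obtain for all $r$

$$
W_s(r)\geqslant(\kappa_s/\lambda_s)^3\,w_{\max}\,\frac{\xi^3(5-3\xi^2)}{2},\qquad \xi=\frac{\lambda_sr}{u_1}. \tag{2.7}
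$$

The bounds (2.5) and (2.6) are sharp. Indeed, for the family (1.2) one has $K\to\mu_s$ as $N_s\to\infty$, so that

$$
\kappa_s,\lambda_s\to\mu_s,\qquad W_s(r)\to w(\mu_sr). \tag{2.8}
$$

The positivity statement contains Theorem 2 of [1]. It also confirms the conjecture, recorded in Sec. 2.2 of [1], that real massive poles cannot make a single sector repulsive, whatever their number. This part of Theorem 1 rests on a classical mechanism, the decrease of the successive arches of a Bessel function [14], which has been applied to the biharmonic heat equation in [15]. The comparison of the two sectors requires the quantitative bounds (2.5)–(2.7).

## 3. Total force

From now on $f_0$ and $f_2$ are monotonic and $\kappa_2<\infty$. By (2.2) and (2.3), the force is attractive if and only if $4W_2>W_0$ everywhere.

Part (b) of the Lemma gives $W_s(r)/r^3\to\kappa_s^3/9$ as $r\to0$, by dominated convergence, or by Fatou's lemma if $\kappa_0=\infty$. Therefore, the force is repulsive near the origin unless

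$$
\rho_0(0)\leqslant4\rho_2(0),\qquad\text{that is,}\qquad\kappa_0\leqslant4^{1/3}\kappa_2. \tag{3.1}
$$

We call (3.1) the *central condition*. For the family (1.2) it is the inequality (1.3). The next theorem decides when it is also sufficient.

**Theorem 2.** Fix $f_2$ and $\eta>0$.

(i) The force is attractive for every monotonic $f_0$ with $\kappa_0\leqslant\eta$ if and only if

$$
4W_2(r)\geqslant\bar w(\eta r)\qquad\text{for all } r>0. \tag{3.2}
$$

If (3.2) fails at some $r$, then for all sufficiently large $N_0$ there is an $f_0$ of the form (1.2) with $\kappa_0<\eta$ and $\mathcal M(r)<0$.

(ii) For $\eta=4^{1/3}\kappa_2$, condition (3.2) is equivalent to

$$
\text{(A)}\quad\lambda_2^3\leqslant4\kappa_2^3\qquad\text{and}\qquad\text{(B)}\quad W_2(r)\geqslant c\ \text{ for all } r\geqslant u_1/\lambda_2.
$$

*Proof.* (i) If (3.2) holds, then (2.5) gives $W_0(r)<\bar w(\eta r)\leqslant4W_2(r)$. Suppose that it fails at $r$. Since $\bar w(\eta r)=\sup_{\mu<\eta}w(\mu r)$, there is $\mu_0<\eta$ with $w(\mu_0r)>4W_2(r)$. The claim then follows from (2.8).

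(ii) Assume (A), which reads $\lambda_2\leqslant\eta$. By part (c) of the Lemma, $\bar w(u)/u^3$ is nonincreasing. Together with (2.6), this gives

$$
4W_2(r)\geqslant(\eta/\lambda_2)^3\,\bar w(\lambda_2r)\geqslant\bar w(\eta r)\qquad\text{for } r\leqslant u_1/\lambda_2. \tag{3.3}
$$

For $r\geqslant u_1/\lambda_2$ we have $\bar w(\eta r)=4c$, so in this range (3.2) is the same as (B).

It remains to show that (3.2) implies (A). By part (b) and Fatou's lemma,

$$
\liminf_{r\to0}\frac{\eta^3r^3/9-4W_2(r)}{r^5}\geqslant\frac{4\langle K^5\rangle_2}{150}=\frac{\eta^3\lambda_2^2}{150}.
$$

On the other hand, (3.2) bounds the left-hand side from above by $\eta^5/150$. Hence $\lambda_2\leqslant\eta$. ∎

Let $w^{-1}$ be the inverse of $w$ on $[0,u_1]$. The largest $\eta$ that satisfies (3.2) is

$$
\eta_*=\inf\left\{\frac{w^{-1}(4W_2(r))}{r}\;:\;r>0,\ W_2(r)<c\right\}. \tag{3.4}
$$

We define the *critical ratio* $\Theta=(\eta_*/\kappa_2)^3\leqslant4$. It is the largest number such that $\rho_0(0)\leqslant\Theta\rho_2(0)$ guarantees attraction for every monotonic $f_0$.

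Conditions (A) and (B) exclude two different sources of repulsion. The first controls the short-distance profile. The second prevents a minimum of $M_2$ from being so deep that a maximum of $M_0$ overcomes it.

## 4. Exponential form factors

Let $f_2$ be of the form (1.2). In the proofs we set $\mu_2=1$ and $p=2N_2$, and we omit the label of the spin-2 sector. Then

$$
\mathbb P(K>k)=e^{-k^p},\qquad\langle K^j\rangle=\Gamma(1+j/p).
$$

When several values of $p$ are compared, we write the average as $\langle\,\cdot\,\rangle^{(p)}$. We shall use three properties.

*1. Moments.* We have

$$
(\lambda/\kappa)^6=\frac{\Gamma(1+5/p)^3}{\Gamma(1+3/p)^5}. \tag{4.1}
$$

Its logarithmic derivative with respect to $1/p$ is $15[\Psi(1+5/p)-\Psi(1+3/p)]>0$, where $\Psi$ is the digamma function. The ratio is about $8.84$ at $N_2=1$ and $16.3$ at $N_2=5/6$. Thus it equals 16 at a unique value $N_c\approx0.84$, and (A) holds exactly for $N_2\geqslant N_c$. For $N_2\geqslant1$, using also $\kappa^3\leqslant\Gamma(5/2)$, we get

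$$
\lambda^3<3\kappa^3,\qquad\lambda\leqslant\sqrt{5/2},\qquad u_1/\lambda>2.84. \tag{4.2}
$$

*2. Subordination.* For $p<p'$, the function $\exp(-z^{p/p'})$ is completely monotonic. Bernstein's theorem, which is also the tool behind Theorem 1 of [1], gives $e^{-k^p}=\int e^{-tk^{p'}}d\nu(t)$ for a probability measure $\nu$ on $(0,\infty)$. Consequently, for bounded $F$,

$$
\langle F(Kr)\rangle^{(p)}=\int d\nu(t)\,\big\langle F(Kr\,t^{-1/p'})\big\rangle^{(p')}. \tag{4.3}
$$

If the average of $F(Kr)$ is nonnegative for all $r$ at one exponent, the same is therefore true at all smaller exponents.

*3. Large distances.* For $p>1$, the inequality $|\operatorname{Si}(u)-\pi/2|\leqslant1/u$ gives

$$
\left|W(r)-\frac\pi2+\operatorname{Im}\langle e^{iKr}\rangle\right|\leqslant\frac{\Gamma(1-1/p)}{r}. \tag{4.4}
$$

The density of $K$ is unimodal, with maximum $H=p\,\theta^\theta e^{-\theta}$, where $\theta=1-1/p$. Integration by parts yields $|\langle e^{iKr}\rangle|\leqslant2H/r$. For $p\geqslant18$ one has $2H\leqslant0.737\,p$ and $\Gamma(1-1/p)<1.04$. Hence

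$$
W(r)>\frac\pi2-0.909>c+0.003\qquad\text{for } p\geqslant18,\quad r\geqslant\frac{7p}{8}. \tag{4.5}
$$

We can now state the main result.

**Theorem 3.** Let $f_2$ be of the form (1.2).

(i) If $N_c\leqslant N_2\leqslant9$, then $\Theta=4$. That is, for every monotonic $f_0$, the force is attractive if and only if $\rho_0(0)\leqslant4\rho_2(0)$.

(ii) If $N_2<N_c$, then $\Theta<4$.

(iii) If $N_2\geqslant10$, then $\eta_*<0.7\mu_2$ and $\Theta<0.4$.

*Proof.* Part (ii) follows from Theorem 2, because (A) fails. For part (i) we must verify (B).

Suppose first that $N_c\leqslant N_2\leqslant1$. Then $\rho_2>0$ by Theorem 1 of [1], so $W$ is increasing. By (2.6) and (A), $W(u_1/\lambda)\geqslant c$, and (B) follows.

Now let $1\leqslant N_2\leqslant9$. If $u_1/\lambda\leqslant r\leqslant3$, then (4.2) gives $1\leqslant\xi<1.1$. In this interval $\xi^3(5-3\xi^2)/2>0.91$, and (2.7) yields $W>0.3\,w_{\max}>c$.

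For $r\geqslant3$, split $w-c$ into a core and a tail,

$$
w-c=D+E,\qquad D=(w-c)\mathbf 1_{u\leqslant9/2},\qquad E=(w-c)\mathbf 1_{u>9/2}. \tag{4.6}
$$

By part (a) of the Lemma, $D\geqslant\mathbf 1_{3<u\leqslant9/2}-c\,\mathbf 1_{u<2}$. Put $y=(3/r)^p\in(0,1]$. Since $p\geqslant2$,

$$
\langle D(Kr)\rangle\geqslant e^{-y}-e^{-9y/4}-c\left(1-e^{-4y/9}\right).
$$

The ratio

$$
\frac{e^{-y}-e^{-9y/4}}{1-e^{-4y/9}}=\frac{\int_1^{9/4}e^{-(t-1)y}\,dt}{\int_0^{4/9}e^{(1-t)y}\,dt}
$$

decreases with $y$ and exceeds $0.73>c$ at $y=1$. Thus $\langle D(Kr)\rangle>0$.

For the tail, we prove in Appendix B that

$$
\langle E(Kr)\rangle^{(18)}>0\qquad\text{for all } r>0. \tag{4.7}
$$

By (4.3), this inequality extends to all $p\leqslant18$. Adding the two contributions proves (B), and hence part (i).

Finally, we prove in Appendix C that for each $p\geqslant20$ there is $r>6.5$ with $W(r)<c$. Then (3.4) gives $\eta_*<u_1/6.5<0.7$. Since $\kappa^3=\Gamma(1+3/p)>0.88$, it follows that $\Theta<0.4$. ∎

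For example, if $N_2=1$ and $N_0=2$, the force is attractive exactly when $\mu_0/\mu_2\leqslant[4\Gamma(5/2)/\Gamma(7/4)]^{1/3}\approx1.795$.

In case (iii), Theorem 2 supplies models with integer $N_0$ and $\rho_0(0)<0.4\rho_2(0)$ in which $\mathcal M$ is negative somewhere. In these models $\mathcal M$ is positive both near the origin and at large distances, so the repulsion occurs in shells. The change from $N_2=9$ to $N_2=10$ is abrupt because, once a minimum of $W_2$ falls below $c$, the scale $\mu_0$ can be tuned to place the first maximum of $W_0$ on top of it.

For $N_2\geqslant9$ the minima are nevertheless bounded from below. Part (a) of the Lemma and (4.2) give

$$
W(r)\geqslant w_{\min}\,e^{-(2/2.84)^{18}}>0.5465\qquad\text{for } p\geqslant18,\quad r\geqslant u_1/\lambda. \tag{4.8}
$$

This bound helps to remove the restriction on $N_2$ when the spin-0 sector does not oscillate.

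**Theorem 4.** Let both form factors be of the form (1.2), with $N_0\leqslant\min\{1,N_2\}$. Then, for any $N_2>0$, the force is attractive if and only if (1.3) holds.

*Proof.* Only sufficiency needs a proof, and the range $1\leqslant N_2\leqslant9$ is covered by Theorem 3.

Let $N_2>9$. For $r\leqslant u_1/\lambda_2$ the claim follows from (2.5) and (3.3). For larger $r$, the positivity of $\rho_0$ gives $M_0<M$, so that $W_0<\pi/2<4W_2$ by (4.8).

Let $N_2<1$. By subordination, $W_0(r)$ is the mean of $W_2(Sr)$ over a positive random variable $S$, and the mean of $S^3$ is $\kappa_0^3/\kappa_2^3\leqslant4$. The source $\rho_2$ is a positive mixture of Gaussians [1], so it is positive and strictly decreasing. Hence $W_2(t^{1/3})$ is increasing and strictly concave in $t$, and it vanishes at $t=0$. Jensen's inequality gives $W_0(r)\leqslant W_2(4^{1/3}r)<4W_2(r)$. ∎

In particular, for equal exponents $0<N_0=N_2\leqslant9$, the force is attractive if and only if $\mu_0\leqslant4^{1/3}\mu_2$.

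## 5. The limit $N_2\to\infty$

For $N_2\geqslant10$ the central condition no longer guarantees attraction, and the relevant threshold is $\eta_*$. Its asymptotic behavior involves the function

$$
\mathcal A(y)=|\Gamma(1+iy)|=\sqrt{\frac{\pi y}{\sinh\pi y}},
$$

which appears in Appendix E of [1] as an approximate envelope of the oscillations. Let $y_*\approx0.339$ be the solution of $\mathcal A(y_*)=\pi/2-c$.

**Theorem 5.** Let $f_2$ be of the form (1.2) with $N_2\geqslant9$.

(i) If $f_0$ is monotonic and the central condition holds, then $\mathcal M(r)>-0.095\,M$ for all $r$.

(ii) The threshold satisfies $\eta_*\geqslant2\mu_2/N_2$, and

$$
\lim_{N_2\to\infty}\frac{N_2\,\eta_*}{\mu_2}=C\equiv\min_{0<y\leqslant y_*}\frac{w^{-1}\big(2\pi-4\mathcal A(y)\big)}{2y}\approx6.5. \tag{5.1}
$$

*Proof.* (i) For $r\leqslant u_1/\lambda$, we have $\mathcal M>0$ by (2.5) and (3.3). For larger $r$, (4.8) gives $\mathcal M>(2M/3\pi)(2.186-w_{\max})>-0.095M$.

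(ii) Consider the ratio in (3.4) in three ranges of $r$.

- For $r\leqslant u_1/\lambda$, it is at least $4^{1/3}\kappa>1.5$, by (3.3).
- For $r\geqslant u_1/\lambda$, it exceeds $3.5/r$, by (4.8) and $w(3.5)<2.184$.
- Points with $r\geqslant7N_2/4$ do not enter the infimum, by (4.5).

This proves $\eta_*\geqslant2/N_2$.

Now put $r=py$, so that $N_2$ times the ratio equals $w^{-1}(4W)/(2y)$. The bounds above show that, for small $\epsilon>0$ and large $p$, this quantity exceeds $C+1$ when $y<\epsilon$. It therefore suffices to consider $\epsilon\leqslant y\leqslant7/8$.

Write $K=\tau^{1/p}$, where $\tau$ has density $e^{-\tau}$. Then $p(K-1)\to\log\tau$, with $|p(K-1)|\leqslant\tau+|\log\tau|$. Dominated convergence gives $\langle e^{iKr}\rangle=e^{ir}\Gamma(1+iy)+o(1)$, uniformly in this range of $y$. By (4.4),

$$
W(py)=\frac\pi2-\mathcal A(y)\sin\big[py+\arg\Gamma(1+iy)\big]+o(1), \tag{5.2}
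$$

also uniformly.

Take any sequence $y_p\to y$ with $W(py_p)<c$. Equation (5.2) forces $y\leqslant y_*$ and $\liminf4W(py_p)\geqslant2\pi-4\mathcal A(y)$. Thus $\liminf N_2\eta_*\geqslant C$.

Conversely, for each $y<y_*$ we can choose $y_p\to y$ such that the sine in (5.2) equals 1. Then $4W(py_p)\to2\pi-4\mathcal A(y)<4c$. Taking the infimum over $y$ gives $\limsup N_2\eta_*\leqslant C$. ∎

The bound in (i) is almost attained, even with equal exponents. Take $N_0=N_2\to\infty$ and $\mu_0=(u_1/u_2)\mu_2\approx0.58\mu_2$. By (2.8),

$$
\mathcal M(u_2/\mu_2)\to\frac{2M}{3\pi}(4w_{\min}-w_{\max})\approx-0.094\,M.
$$

## 6. Summary and closing remarks

Ref. [1] established attraction within each spin sector of the exponential models, and hence for the total force when $f_0=f_2$. We have extended this result as follows.

i. The mass function is positive, and smaller than $1.676M$, for every monotonic form factor.

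ii. For any monotonic $f_2$ with finite central density, Theorem 2 gives the exact threshold that guarantees attraction for all monotonic $f_0$.

iii. For exponential $f_2$ with $N_c\leqslant N_2\leqslant9$, the sign of the force at all distances is decided at the origin: the force is attractive if and only if $\rho_0(0)\leqslant4\rho_2(0)$. The same holds for any $N_2$ if $f_0$ is exponential with $N_0\leqslant\min\{1,N_2\}$.

iv. For every $N_2\geqslant10$, repulsive shells can occur although the central condition holds. The repulsion is then less than 9.5% of the Newtonian force, and the threshold behaves as $\eta_*\sim C\mu_2/N_2$.

These statements concern the tree-level linearized theory. We have not located the transition inside the interval $9<N_2<10$. Moreover, $\eta_*$ refers to the least favorable $f_0$. For $N_2\geqslant10$ and a prescribed $N_0>1$, the exact set of attractive ratios $\mu_0/\mu_2$ remains to be determined.

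## Appendix A: Proof of the Lemma

(a) We have $w'(u)=\sin u/u-\cos u$, so $w$ increases on $[0,u_1]$, decreases on $[u_1,u_2]$, and is monotonic between consecutive $u_n$. From Sec. 6.7 of [16],

$$
\frac\pi2-\operatorname{Si}(u)=\cos u\int_0^\infty\frac{e^{-ut}\,dt}{1+t^2}+\sin u\int_0^\infty\frac{t\,e^{-ut}\,dt}{1+t^2}.
$$

The two integrals are bounded by $1/u$ and $1/u^2$, respectively, and $|\cos u_n|\leqslant1/u_n$. Hence $|w(u_n)-\pi/2|\leqslant1+2/u_n^2$. For $n\geqslant3$ we have $u_n>10$, and therefore $w_{\min}<0.55<w(u_n)<2.6<w_{\max}$. The remaining claims follow from

$$
w(2)=0.696,\qquad w(3)=1.708,\qquad w(6)=1.704,\qquad w(7)=0.798.
$$

(b) Let $h_n(u)=j_n(u)/u^n$, where $j_n$ are the spherical Bessel functions. They satisfy $h_n'=-uh_{n+1}$ and $|h_1|\leqslant1/3$. The claims follow from $w'=u^2h_1$ and the Taylor series of $h_1$.

(c) For $t<u_1^3$, the derivative of $\bar w(t^{1/3})$ is $h_1(t^{1/3})/3$. It decreases strictly and vanishes at $t=u_1^3$, because the first zero of $j_2$ is $5.76>u_1$. Beyond this point the derivative is zero.

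(d) We have

$$
\omega(\sigma)=\int_0^1t^2h_1(t\sqrt\sigma)\,dt,\qquad\omega''(\sigma)=\frac14\int_0^1t^6h_3(t\sqrt\sigma)\,dt.
$$

The first zero of $j_3$ is $6.99$, so $\omega$ is convex on $(0,48]$. This proves the claim on that interval.

The tangent at $u_1^2$ has negative slope and vanishes at $\sigma=5u_1^2/3<34$. By convexity, the tangent at any $\sigma_0\leqslant u_1^2$ lies below it for $\sigma\geqslant u_1^2$. All these tangents are thus negative for $\sigma>48$, whereas $\omega>0$. ∎

## Appendix B: The tail inequality for $N_2=9$

We first expand $w$ around $u_2$, with $v=u-u_2$. The function $w'$ satisfies $(w')''+(1-2/u^2)w'=0$. Therefore, at $u_2$,

$$
w'=w'''=0,\qquad w''=\sin u_2=0.99173,
$$

$$
w^{(4)}=-\left(1-\frac2{u_2^2}\right)\sin u_2=-0.95849,\qquad w^{(5)}=-\frac{8\sin u_2}{u_2^3}=-0.01721. \tag{B1}
$$

In addition, $\operatorname{Si}'(u)=\int_0^1\cos(tu)\,dt$ implies $|w^{(n)}|\leqslant1+1/n$ everywhere, for $n\geqslant1$.

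Write $Kr=XY$, with $X=r\langle K\rangle$ and $Y=K/\langle K\rangle$. The central moments $m_j=\langle(Y-1)^j\rangle$ follow from $\langle Y^j\rangle=\Gamma(1+j/p)/\Gamma(1+1/p)^j$:

| $p$ | $\langle K\rangle$ | $m_2$ | $m_3$ | $m_4$ |
|---|---|---|---|---|
| 18 | 0.970838 | $4.70886\times10^{-3}$ | $-2.7163\times10^{-4}$ | $9.2517\times10^{-5}$ |
| 20 | 0.973504 | $3.84106\times10^{-3}$ | $-2.0662\times10^{-4}$ | $6.2957\times10^{-5}$ |

We now set $p=18$ and prove (4.7) in three overlapping ranges.

*1. The range $r\leqslant6$, which includes $X\leqslant5.82$.* By the Lemma, $E\geqslant1$ on $(9/2,6]$ and $E\geqslant-0.1104$ on $(6,\infty)$. With $y=(6/r)^{18}\geqslant1$,

$$
\langle E(Kr)\rangle\geqslant e^{-(3/4)^{18}y}-1.1104\,e^{-y}>0.
$$

*2. The range $-2\leqslant d\leqslant2.5$, where $d=X-u_2$.* We claim that for all $u\geqslant0$

$$
E(u)\geqslant Q(u)\equiv-0.1104+0.495\,v^2-\frac5{96}v^4.
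$$

For $u>9/2$ this is Taylor's theorem with $|w^{(4)}|\leqslant5/4$. For $u\leqslant9/2$ we have $v^2>10$, so $Q<0=E$.

The required averages are

$$
\langle v^2\rangle=d^2+m_2X^2=0.28102+0.07275\,d+1.00471\,d^2,
$$

$$
\begin{aligned}
\langle v^4\rangle&=d^4+6m_2d^2X^2+4m_3dX^3+m_4X^4\\
&=0.3295-0.3303\,d+1.5247\,d^2+0.4142\,d^3+1.0273\,d^4.
\end{aligned}
$$

With each coefficient accurate to within $10^{-4}$, they give

$$
\langle Q\rangle=0.0115+0.0532\,d+0.4179\,d^2-0.0216\,d^3-0.0535\,d^4.
$$

For $0\leqslant d\leqslant2.5$, the last three terms add up to at least $0.02\,d^2$, so $\langle Q\rangle>0$. For $-2\leqslant d\leqslant0$, we have $\langle Q\rangle\geqslant0.011-0.054|d|+0.2\,d^2$, which is positive because its discriminant is negative.

*3. The range $X\geqslant10.2$.* Let $Y'$ be an independent copy of $Y$. From $\cos z\leqslant1-z^2/2+z^4/24$,

$$
|\langle e^{iKr}\rangle|^2=\langle\cos X(Y-Y')\rangle\leqslant1-m_2X^2+\frac{m_4+3m_2^2}{12}X^4.
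$$

The right-hand side is convex in $X^2$, and it is smaller than $0.654$ at both $X=10.2$ and $X=15.5$. Thus $|\langle e^{iKr}\rangle|<0.809$ between these points. There we also have $\Gamma(17/18)/r<1.006/X<0.099$, so (4.4) gives $W>\pi/2-0.908>c+0.003$.

For $X\geqslant15.5$ we have $r>7p/8$, and $W>c+0.003$ follows from (4.5). Finally, $D<2$ implies $\langle D(Kr)\rangle\leqslant2(4.5/r)^{18}<10^{-5}$ throughout this range. Hence $\langle E\rangle=W-c-\langle D\rangle>0$. ∎

## Appendix C: Deep minima for $N_2\geqslant10$

First take $p=20$ and $X=u_2$, so that $v=u_2(Y-1)$. The table in Appendix B gives

$$
\langle v^2\rangle<0.2293,\qquad0.2242<\langle v^4\rangle<0.2243.
$$

We also need a bound on the sixth moment. The density of $K$ is at most $20k^{19}$, so

$$
\big\langle(1-Y)^6\mathbf 1_{Y<1}\big\rangle\leqslant\langle K\rangle^{20}\,\frac{6!\,20!}{26!}<2.55\times10^{-6}.
$$

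For $Y>1$, write $K=\tau^{1/20}$ as in Sec. 5. The tangent to this concave function at $\tau=e$ shows that $K\leqslant1+\tau/50$. Hence $Y-1\leqslant0.0206(\tau+1.33)$, and

$$
\big\langle(Y-1)^6\mathbf 1_{Y>1}\big\rangle\leqslant0.0206^6\cdot6!\,e^{1.33}<0.22\times10^{-6}.
$$

It follows that $\langle v^6\rangle<0.6$ and, by the Cauchy–Schwarz inequality, $\langle|v|^5\rangle<0.37$. Taylor's theorem, with (B1) and $|w^{(6)}|\leqslant7/6$, now gives

$$
W-w_{\min}\leqslant0.4959\langle v^2\rangle-0.0399\langle v^4\rangle+1.5\times10^{-4}\langle|v|^5\rangle+\frac7{4320}\langle v^6\rangle<0.1058.
$$

Thus $W<c-0.0044$ at $r=u_2/\langle K\rangle>7$. Since $\langle D\rangle\geqslant-c\,(2/7)^{20}$, we conclude that $\langle E(Kr)\rangle^{(20)}<-0.004$ at this radius.

Now let $p\geqslant20$. By (4.3), there is some $r$ with $\langle E(Kr)\rangle^{(p)}<-0.004$. The Lemma gives $E\geqslant-0.1104\,\mathbf 1_{u>7}$, so at this radius

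$$
0.1104\,e^{-(7/r)^p}>0.004,\qquad\text{whence}\qquad(7/r)^p<3.32.
$$

This implies both $r>6.5$ and

$$
\langle D(Kr)\rangle\leqslant2\,(4.5/r)^p<6.64\,(9/14)^{20}<0.001.
$$

Therefore $W(r)=c+\langle D\rangle+\langle E\rangle<c-0.003$, as required. ∎
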